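\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\veps}{\varepsilon}
\newcommand{\Vu}{\overline{V}}
\newcommand{\Vl}{\underline{V}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
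\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Zero energy bound states without positivity]{Zero Energy Bound States without Positivity: Symmetry Classes, Fermions and Excited Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hundertmark, Jex and Lange showed that the potential $d(4-d)/(4|x|^2)$, corrected by iterated logarithms, separates existence from absence of zero energy ground states of $-\Delta+V$ on $\R^d$. Their absence theorem needs a positive ground state, and they left open the case of symmetry constraints such as Fermi statistics. We extend both halves of their result to symmetry classes and to excited levels. The dimension is replaced by an effective dimension, the pointwise bounds by conditions on spheres, and the iterated logarithms by an exact integral test. For $N\ge2$ fermions in $\R^n$ the direct analogue of the absence theorem holds if and only if $n=1$. In every class, absence holds for an open dense set of potentials with a virtual level, provided the tail obeys a lower bound of Hardy type. Examples show that neither the genericity nor a lower bound can be dropped. We also give a necessary and sufficient condition for an individual operator in terms of Dirichlet eigenvalues of large balls.
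\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When an attractive interaction is weakened, its bound states move up towards the continuum. On arrival a state either remains normalizable or spreads out into a resonance. We ask which of the two happens for the Schr\"odinger operator
\begin{equation}
H=-\Delta+V \quad\text{on } L^2(\R^d),
\end{equation}
with the continuum starting at zero. Our concern is with states that change sign, because they are excited or because a symmetry forces them to.

For short range potentials, and for exact inverse square tails, the question is part of the low energy analysis of the resolvent \cite{JK,SW}. In three dimensions Benguria and Yarur \cite{BY} found the borderline tail $3/(4|x|^2)$ for the absence of a zero energy ground state, with its first logarithmic correction. Gridnev and Garcia \cite{GG} proved existence for tails with a larger constant. Hundertmark, Jex and Lange \cite[Theorems 1.3 and 1.7]{HJL} treated all dimensions. Let $\ln_k$ be the $k$-fold logarithm and $p_m=\sum_{j=1}^m\prod_{k=1}^j\ln_k^{-1}$. For $V$ in the local Kato class and $\sigma(H)=[0,\infty)$ they prove that zero is not an eigenvalue if
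\begin{equation}\label{eq:HJL}
V(x)\le \frac{d(4-d)}{4|x|^2}+\frac{p_m(|x|)}{|x|^2}\quad\text{for large } |x| .
\end{equation}
They also prove that zero is an eigenvalue if $V$ is critical and the reverse inequality holds with $p_m+\epsilon\prod_{k=1}^m\ln_k^{-1}$ in place of $p_m$. Here critical means that every attractive local perturbation creates a negative eigenvalue. This result has since been carried over to the lattice \cite{JS} and to moments of the ground state \cite{Jex}.

The absence proofs in \cite{BY,HJL,Jex} use a positive eigenfunction, and the authors of \cite{HJL} point out that they cannot prove absence under symmetry constraints such as Fermi statistics. Existence is more robust. The proof in \cite{HJL} survives such constraints, with an unchanged constant. Barth, Bitter and Vugalter \cite[Theorem 3.1]{BBV} obtain existence in a symmetry class from a Hardy inequality near infinity with a constant strictly larger than one, which stays away from the borderline.

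In this paper we find the borderline in each symmetry class and determine what remains of the absence theorem when positivity is lost. Our setting is the following.

\begin{assumption}\label{ass}
Let $d\ge2$, let $G$ be a closed subgroup of $O(d)$, and let $\chi:G\to\{\pm1\}$ be a continuous homomorphism. The potential $V\in L^1_{loc}(\R^d)$ is real and $G$-invariant, and $V_-$ is form bounded with respect to $-\Delta+V_+$ with relative bound less than one.
\end{assumption}

This is assumed throughout. (For $d=1$ the problem concerns an ordinary differential equation at each end of the line, see Lemma \ref{lem:ode}.) A function is \emph{in the class} if $\psi(gx)=\chi(g)\psi(x)$ for all $g\in G$. We suppose that the space $\hh$ of such functions in $L^2(\Sph)$, where $\Sph$ is the unit sphere, is not zero. From now on $H$ is restricted to the class, and wave functions and test functions are real and in the class. We write $q$ for the quadratic form of $H$, $\calQ$ for its domain, and $\calQ_c$ for the compactly supported elements of $\calQ$. The trivial group gives the unconstrained problem.

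Let $\ell$ be the least degree of a nonzero polynomial in the class. The polynomials of degree $\ell$ in the class are homogeneous and harmonic. Let $P$ be the orthogonal projection in $\hh$ onto their restrictions to $\Sph$, and put
\begin{equation}
D\coloneqq d+2\ell,\qquad c_D\coloneqq\tfrac14(D-1)(D-3).
\end{equation}
We call the class \emph{nondegenerate} if $P$ has rank one. In that case $h$ is the polynomial and $\phi=h|_\Sph$ is normalized in $\hh$.

For $N$ fermions in $\R^n$ we have $d=nN$, the group permutes the particles, and $\chi$ is the sign. The lowest polynomials are spanned by Slater determinants of monomials, and the class is nondegenerate for closed shells, $N=\binom{n+k}{n}$. For $n=1$ this covers all $N$, and $h$ is the Vandermonde determinant.

Our conditions involve two radial functions,
\begin{align}
\Vu(r)&\coloneqq\max_{f\in\Ran P,\ \|f\|=1}\int_\Sph V(r\omega)f^2\,d\omega,\\
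\Vl(r)&\coloneqq\inf_{f\in\hh,\ \|f\|=1}\int_\Sph\Big(\frac{|\nabla_\Sph f|^2-\ell(\ell+d-2)f^2}{r^2}+V(r\omega)f^2\Big)d\omega ,
\end{align}
where the infimum is over those $f$ for which all terms are integrable. We have $\Vl\le\Vu$, and both lie between the infimum and the supremum of $V$ on the sphere of radius $r$. For $\ell=0$ the function $\Vu$ is the spherical mean of $V$.

\begin{definition}\label{def}
a) A function $U$, locally integrable near $+\infty$, is \emph{binding} if
\begin{equation}\label{eq:ode}
-z''+\big(U+c_Dr^{-2}\big)z=0
\end{equation}
has a positive square integrable solution on some half-line $[R,\infty)$.

b) A function has \emph{finite energy} if it is the $L^2_{loc}$ limit of $\varphi_k\in\calQ_c$ with $\sup_kq(\varphi_k)<\infty$. A \emph{threshold state} is a nonzero weak solution of $H\psi=0$ on $\R^d$ with finite energy. It is a \emph{resonance} if it is not in $L^2$.

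c) $H$ has a \emph{virtual level} if $H-\lambda\ind_B$ has more negative eigenvalues than $H$ for all $\lambda>0$ and all large balls $B=B_R=\{|x|<R\}$.

d) $H$ is \emph{positive at infinity} if there are $R_0$ and a continuous weight $w>0$ on $\R^d$ with $q(\varphi)\ge\int w\varphi^2$ for all $\varphi\in\calQ_c$ supported in $\{|x|>R_0\}$.
\end{definition}

Critical potentials have a virtual level. If $H$ is positive at infinity, it has a virtual level exactly when it has a threshold state, see Lemma \ref{lem:energy}. Our substitute for positivity is the \emph{gap condition}
\begin{equation}\label{eq:gap}
V(x)\ge\Vu(|x|)-\frac{D-1}{|x|^2}.
\end{equation}
The number $D-1$ is the distance between the eigenvalues of $-\Delta_\Sph$ of degrees $\ell$ and $\ell+1$.

\begin{theorem}[Absence of a zero energy ground state]\label{thm:ground}
Let the class be nondegenerate, let $H\ge0$, and suppose that $\Vu$ is not binding. Assume that either
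\begin{itemize}
\item[a)] every continuous function in the class vanishes on the zero set of $h$, or
\item[b)] the gap condition \eqref{eq:gap} holds almost everywhere on $\R^d$.
\end{itemize}
Then zero is not an eigenvalue of $H$.
\end{theorem}

Condition a) holds without a symmetry constraint, for bosons, and for fermions on the line. Part b) applies to closed shells of fermions in any dimension. The next theorem allows degenerate classes and negative eigenvalues. Its part a) restricts only the tail of $V$.

Let $X_R$ be the Banach space of bounded, real, $G$-invariant potentials vanishing outside $B_R$. Let $\calC$ be the set of $W\in X_R$ for which $H+W$ has a threshold state, and let $\calC_1$ be the subset on which also $H+W\ge0$.

\begin{theorem}[Generic absence of zero energy bound states]\label{thm:generic}
Suppose that $\Vu$ is not binding and that either
\begin{itemize}
\item[a)] for large $|x|$ the gap condition \eqref{eq:gap} holds and $V(x)\ge-\frac{(D-2)^2}{4|x|^2}$, or
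\item[b)] $\ell=0$, $V$ is in the local Kato class, and $H$ is positive at infinity.
\end{itemize}
Then for all large $R$ the set $\calC_1$ is nonempty, and there is a relatively open, dense set $\calG\subset\calC$, with $\calG\cap\calC_1$ dense in $\calC_1$, such that zero is not an eigenvalue of $H+W$ for any $W\in\calG$.
\end{theorem}

\begin{theorem}[Existence of zero energy bound states]\label{thm:exist}
Suppose that $\Vl\ge U$ near infinity for a binding function $U$. Then every threshold state of $H$ is an eigenfunction. In particular, zero is an eigenvalue whenever $H$ has a virtual level.
\end{theorem}

For tails close to the borderline the hypotheses are exactly complementary, also when $V$ is not radial.

\begin{corollary}[Integral test]\label{cor:test}
Let the class be nondegenerate. Suppose that for large $|x|$
\[
V(x)=\frac{D(4-D)}{4|x|^2}+\frac{p(x)}{|x|^2},\qquad |p(x)|\le\delta(|x|)\le\frac12,\qquad\int^\infty\delta(r)^2\,\frac{dr}r<\infty ,
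\]
and let $\bar p(r)=\int_\Sph p(r\omega)\phi^2\,d\omega$. If
\begin{equation}\label{eq:test}
\int^\infty\exp\Big(-\int^r\bar p(s)\,\frac{ds}s\Big)\frac{dr}r<\infty ,
\end{equation}
then every threshold state is an eigenfunction. Otherwise $\Vu$ is not binding and the conclusion of Theorem \ref{thm:generic} holds. If $H\ge0$ has a virtual level and a) or b) of Theorem \ref{thm:ground} holds, then zero is an eigenvalue if and only if \eqref{eq:test} holds.
\end{corollary}

\begin{remark}
A function above a binding function is binding, and for radial $p\in L^2(dr/r)$ the test \eqref{eq:test} characterizes binding, see Lemma \ref{lem:ode}. The integral diverges for $p_m$. For $m\ge1$ it converges for $p_m+\epsilon\prod_{k=1}^m\ln_k^{-1}$, and a positive constant eventually exceeds $2/\ln r$. So for $d\ge2$ Theorems \ref{thm:ground} and \ref{thm:exist} contain the two theorems of \cite{HJL}, without the Kato condition. They say more already for the trivial group. For example, a critical potential with $p(x)=(a+bx_1/|x|)/\ln|x|$ has a zero energy ground state if and only if $a>1$, whatever $b$ is. The pointwise criteria decide this only if $a+|b|\le1$ or $a-|b|>1$.
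\end{remark}

\begin{remark}
In any class with $D\ge3$, degenerate or not, Theorem \ref{thm:generic} applies as soon as
\begin{equation}\label{eq:range}
-\frac{(D-2)^2}{4|x|^2}\le V(x)\le\frac{D(4-D)}{4|x|^2}+\frac{p_m(|x|)}{|x|^2}\quad\text{for large }|x| .
\end{equation}
Indeed, the two bounds differ by $(1+o(1))|x|^{-2}$, so \eqref{eq:gap} is automatic. The lower bound is the critical Hardy potential of the class. The upper bound is sharp by Theorem \ref{thm:exist}. Thus the transition at $d=4$ described in \cite{HJL} takes place at $d+2\ell=4$.
\end{remark}

One would like to have the direct analogue of the absence theorem of \cite{HJL}: if $H\ge0$ on the class and the upper bound in \eqref{eq:range} holds, then zero is not an eigenvalue. For fermions this is true when $n=1$, by Theorem \ref{thm:ground}. In all other dimensions it is false, and without a lower bound even its generic version can fail.

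\begin{theorem}[Limits of the absence theorems]\label{thm:counter}
\leavevmode
\begin{itemize}
\item[a)] Consider $N\ge2$ fermions in $\R^n$, $n\ge2$. Let $U$ be bounded on $[1,\infty)$ with $U(r)\ge-(D-2)^2/(4r^2)$. There is a bounded, permutation invariant $V$ with $V(x)=U(|x|)$ for large $|x|$ such that $H\ge0$ and zero is an eigenvalue of $H$.
\item[b)] Consider three fermions in $\R^2$. There is a bounded, permutation invariant $V$ with $H\ge c|x|^{-2}$ for some $c>0$ and
\[
-\frac{C}{|x|^2}\le V(x)\le\frac{D(4-D)}{4|x|^2}\quad\text{for }|x|\ge1,
\]
such that for all $R$ and all $W\in X_R$ every threshold state of $H+W$ is an eigenfunction.
\end{itemize}
\end{theorem}

By part b), making a tail more attractive can turn fermionic resonances into bound states. For positive ground states the comparison principle forbids this. By part a) and Theorem \ref{thm:generic}, the tail alone cannot decide every individual case. The following criterion does so whenever a Hardy inequality holds near infinity.

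\begin{theorem}[Finite volume test]\label{thm:volume}
Let $H$ be positive at infinity with weight $w=c(1+|x|^2)^{-1}$. Suppose that $H$ has $k$ negative eigenvalues and that its threshold states span a space of dimension $m\ge1$. Let $\lambda(R)$ be the $(k+m)$-th Dirichlet eigenvalue of $H$ on $B_R$, within the class. Then all threshold states are eigenfunctions if and only if
\[
\int^\infty R\,\lambda(R)\,dR<\infty .
\]
\end{theorem}

\begin{remark}
We do not know whether Theorem \ref{thm:ground} b) extends to degenerate classes. Nor do we claim that the constants in the lower bounds of Theorem \ref{thm:generic} a) are optimal.
\end{remark}

The paper is organized as follows. Section \ref{sec:prep} introduces the radial equation and an energy space of the kind used in criticality theory \cite{PT}. The integral test for the radial equation is a consequence of a theorem of Hartman and Wintner \cite{HW}.

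Theorems \ref{thm:ground} and \ref{thm:generic} are proved in Section \ref{sec:absence}. When the symmetry fixes the nodal set, we use a weighted form of the spherical mean of $\ln\psi$. For $\ell=0$ this device is classical, see \cite{Lieb}. Otherwise we replace the positive functions by the cone $\|Pf\|\ge\|(1-P)f\|$ on each sphere. Such cones, tied to a spectral gap, are familiar from inertial manifolds \cite{MPS}, and circular cones appear in the Perron--Frobenius theory of \cite{Tom}. What we add is that the indefinite form defining the cone obeys the scalar radial inequality with no loss in the constant. The genericity argument is in the tradition of \cite{Alb,Uhl}, but needs no unique continuation.

Section \ref{sec:exist} contains the proofs of Theorem \ref{thm:exist}, Corollary \ref{cor:test} and Theorem \ref{thm:volume}. The first rests on a differential inequality for the $L^2$ norm over spheres, in the spirit of the Schr\"odinger inequalities of \cite{HO}. The examples of Theorem \ref{thm:counter} are built in Appendix \ref{sec:app}.

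\section{Definitions and preparations}\label{sec:prep}

Let $\Omega$ be $\R^d$ or the exterior of a ball. A \emph{solution in $\Omega$} is a function $\psi$ that is locally in $\calQ$ on $\Omega$ and satisfies $q(\psi,\varphi)=0$ for all $\varphi\in\calQ_c$ supported in $\Omega$. Averaging over $G$ shows that $\psi$ is then a weak solution in the usual sense, and that the $C_0^\infty$ functions in the class form a core for $q$. For radial Lipschitz cutoffs $\eta$ we have
\begin{equation}\label{eq:loc}
q(\eta\psi)=q(\psi,\eta^2\psi)+\|\psi\nabla\eta\|^2 .
\end{equation}
We put $\eta_L(r)=\min\{1,(2-r/L)_+\}$. If $\psi\in L^2$ is a solution in $\R^d$, then $q(\eta_L\psi)\to0$. Since $q$ is closed, $\psi\in\calQ$ and $H\psi=0$. So the zero energy eigenfunctions are exactly the square integrable threshold states.

We identify $\psi$ with the $\hh$-valued function $u(r)=r^{(d-1)/2}\psi(r\,\cdot)$. It is locally in $H^1$, hence continuous, and $\int\psi^2dx=\int\|u\|^2dr$. If $\xi$ has compact support in $(0,\infty)$, then
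\[
q(u,\xi)=\int\big(\la u',\xi'\ra+a_r(u,\xi)\big)\,dr,
\]
where
\[
a_r(f,g)\coloneqq\frac{\la\nabla_\Sph f,\nabla_\Sph g\ra}{r^2}+\Big\la f,\Big(V(r\,\cdot)+\frac{(d-1)(d-3)}{4r^2}\Big)g\Big\ra
\]
and $a_r(f)\coloneqq a_r(f,f)$. Elements of $\Ran P$ are smooth, so $Pu$ is locally bounded. Therefore the product of $u$, of $Pu$, or of a fixed element of $\Ran P$ with a compactly supported scalar $H^1$ function of $r$ is an admissible test function.

Put $P^\perp=1-P$ and
\[
\mu(r)\coloneqq\Vu(r)+c_Dr^{-2},\qquad f^*\coloneqq Pf-P^\perp f,\qquad J(f)\coloneqq\|Pf\|^2-\|P^\perp f\|^2 .
\]
Note that $\mu\in L^1_{loc}(0,\infty)$. Since $\ell(\ell+d-2)+(d-1)(d-3)/4=c_D$, we have
\begin{equation}\label{eq:a1}
a_r(f)\ge(\Vl+c_Dr^{-2})\|f\|^2,\qquad a_r(Pf)\le\mu\|Pf\|^2,
\end{equation}
with equality in the second bound for a nondegenerate class. If \eqref{eq:gap} holds on the sphere of radius $r$, then
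\begin{equation}\label{eq:a2}
a_r(P^\perp f)\ge\mu\|P^\perp f\|^2,\qquad a_r(f,f^*)=a_r(Pf)-a_r(P^\perp f)\le\mu J(f).
\end{equation}
Both inequalities in \eqref{eq:a2} are strict if $P^\perp f\ne0$. Indeed, equality would make $P^\perp f$ a spherical harmonic, hence nonzero almost everywhere. It would then force equality in \eqref{eq:gap} almost everywhere on the sphere, against the definition of $\Vu$.

A \emph{supersolution} of \eqref{eq:ode} is a continuous function for which the left side is a nonnegative distribution, and subsolutions are defined by the opposite sign. A supersolution is the sum of a concave function and a $W^{2,1}_{loc}$ function, so it is locally Lipschitz. If $z$ is a positive solution, then $(z^2(Z/z)')'=zZ''-z''Z$. Thus, as a function of
\begin{equation}\label{eq:tau}
\tau=\int^rz^{-2}\,ds,
\end{equation}
the quotient $Z/z$ is concave for a supersolution $Z$ and convex for a subsolution $Z$.

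\begin{lemma}\label{lem:ode}
a) If \eqref{eq:ode} has a positive supersolution $Z$ near infinity, then on some $[R,\infty)$ it has a positive solution $z$ with $\int_R^\infty z^{-2}=\infty$ and $z\le CZ$. In particular $U$ is binding if $Z\in L^2$, and a function above a binding function is binding.

b) Let $U=r^{-2}\big(D(4-D)/4+\bar p(r)\big)$ with $\int^\infty\bar p^{\,2}\,dr/r<\infty$. Then $U$ is binding if and only if \eqref{eq:test} holds.
\end{lemma}

\begin{proof}
a) Testing with $\eta^2/Z$ shows that the quadratic form of \eqref{eq:ode} is nonnegative near infinity. So the equation is not oscillatory and has an eventually positive solution $z$. If $\int^\infty z^{-2}<\infty$, we replace $z$ by the solution $z\int_r^\infty z^{-2}$, for which this integral diverges. Now $Z/z$ is a positive concave function of $\tau$ on a half-line, so it is nondecreasing.

b) With $t=\ln r$ and $z=r^{1/2}f$ the equation becomes $\ddot f=(1+\bar p)f$, where $\bar p\in L^2(dt)$. The Hartman--Wintner theorem (\cite{HW}, see also \cite[Section 1.5]{Eas}) states that such an equation has solutions
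\[
f_\pm=(1+o(1))\exp\Big(\pm\Big(t+\frac12\int^t\bar p\Big)\Big).
\]
Since $\int^t\bar p=o(t)$, only multiples of $f_-$ can make $\int z^2dr=\int e^{2t}f^2dt$ finite. They do so exactly when \eqref{eq:test} holds.
\end{proof}

Suppose that $\Vl\ge U$ on $[R_0,\infty)$ and that \eqref{eq:ode} has a positive solution $z$ there. By \eqref{eq:a1} and an integration by parts,
\begin{equation}\label{eq:gsr}
q(\xi)\ge\int z^2\|(\xi/z)'\|^2\,dr\qquad\text{for $\xi\in\calQ_c$ supported in }\{|x|>R_0\}.
\end{equation}
Hence $\|\xi(r)\|^2\le q(\xi)\,z(r)^2\int_{R_0}^rz^{-2}$. Integrating against a small enough positive weight shows that $H$ is positive at infinity.

\begin{lemma}\label{lem:energy}
Let $H$ be positive at infinity and let $B=B_R$ with $R\ge R_0+2$. For large $C$ the formula
\[
\|\varphi\|_\calE^2\coloneqq q(\varphi)+C\|\varphi\|_{L^2(B)}^2
\]
defines a norm on $\calQ_c$. The completion $\calE$ is the space of functions of finite energy. Its norm controls $\int w\varphi^2$ and the form norm on every ball. There is a decomposition $\calE=\calE_-\oplus\calN\oplus\calE_+$, orthogonal for both $q$ and the scalar product, such that:
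\begin{itemize}
\item[(i)] $q$ is negative definite on $\calE_-$, whose dimension is finite and equals the number of negative eigenvalues of $H$;
\item[(ii)] $\calN$ has finite dimension and consists of the threshold states and $0$;
\item[(iii)] $q\ge c\|\cdot\|_\calE^2$ on $\calE_+$ for some $c>0$.
\end{itemize}
The operator $H$ has a virtual level if and only if $\calN\neq\{0\}$.
\end{lemma}

\begin{proof}
Take smooth radial $\zeta_0,\zeta_1$ with $\zeta_0^2+\zeta_1^2=1$, $\zeta_0=1$ on $B_{R_0+1}$ and $\zeta_0=0$ outside $B_{R_0+2}$. The IMS localization formula and Assumption \ref{ass} give, for large $C$,
\begin{equation}\label{eq:ims}
\|\varphi\|_\calE^2\ge c\big(\|\nabla(\zeta_0\varphi)\|^2+\|V_+^{1/2}\zeta_0\varphi\|^2\big)+q(\zeta_1\varphi)+\|\varphi\|^2_{L^2(B)} .
\end{equation}
This controls $\int w\varphi^2$, and so the $L^2$ norm on every ball. The same formula with cutoffs further out then controls the form norm on every ball. A Cauchy sequence that tends to zero locally has, in the limit, zero scalar product with each element of $\calQ_c$, so it tends to zero in $\calE$. Hence $\calE$ is a space of functions. A sequence as in Definition \ref{def} b) is bounded in $\calE$, so its limit lies in $\calE$. Conversely, elements of $\calE$ clearly have finite energy.

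By Rellich's theorem, $q$ is represented on $\calE$ by the identity minus a compact operator. The spectral subspaces of this operator give the decomposition. The count in (i) follows from the min-max principle, because $\calQ_c$ is dense in both $\calE$ and $\calQ$. If $\calN=\{0\}$, the index of $q$ is stable under small perturbations. If $\calN\ne\{0\}$, then $q-\lambda\|\cdot\|^2_{L^2(B)}$ is negative definite on $\calE_-\oplus\calN$, since $\|\psi\|_\calE^2=C\|\psi\|^2_{L^2(B)}$ on $\calN$.
\end{proof}

\section{Proof of the non--existence results}\label{sec:absence}

For Theorem \ref{thm:ground} we construct from a solution $u$ a positive supersolution $Z\le\|u\|$ of
\begin{equation}\label{eq:mu}
-Z''+\mu Z=0 .
\end{equation}
If $u\in L^2$, Lemma \ref{lem:ode} then shows that $\Vu$ is binding. The next two lemmas do this for two different cones.

\begin{lemma}\label{lem:log}
Let the class be nondegenerate, and let $u\not\equiv0$ be a solution in $\{|x|>R\}$ with $\phi u\ge0$. Then \eqref{eq:mu} has a positive supersolution $Z\le\|u\|$ on $(R,\infty)$.
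\end{lemma}

\begin{proof}
Put $v=u/\phi\ge0$, $F_\veps=\ln(v+\veps)$ and $m_\veps(r)=\int_\Sph\phi^2F_\veps\,d\omega$. The function $(s,t)\mapsto t^2/(s+\veps t)$ is Lipschitz on $\{st\ge0\}$. So $\xi=\phi/(v+\veps)$ is locally in $H^1$, and it is bounded. Where $\phi\ne0$, that is almost everywhere,
\[
\nabla_\Sph u\cdot\nabla_\Sph\xi=-\phi^2|\nabla_\Sph F_\veps|^2+\nabla_\Sph\phi\cdot\nabla_\Sph(\phi-\veps\xi).
\]
We test with $\eta\xi$, where $0\le\eta\in H^1$ has compact support in $(R,\infty)$, and use the eigenvalue equation of $\phi$. With $|\nabla F|^2=(\partial_rF)^2+r^{-2}|\nabla_\Sph F|^2$ we get
\begin{equation}\label{eq:log}
\iint\phi^2\big(\eta|\nabla F_\veps|^2-\eta'\partial_rF_\veps\big)\,d\omega\,dr=\iint\eta\,\phi^2\frac{v}{v+\veps}\big(V+c_Dr^{-2}\big)\,d\omega\,dr .
\end{equation}
Taking for $\eta$ the square of a cutoff shows that $\phi\nabla F_\veps$ is bounded in $L^2_{loc}$ uniformly in $\veps$. Hence so is $m_\veps'$.

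If $F$ is $G$-invariant and $\int\phi^2F=0$, then $\phi F\in\Ran P^\perp$, and
\[
\int_\Sph\phi^2|\nabla_\Sph F|^2=\|\nabla_\Sph(\phi F)\|^2-\ell(\ell+d-2)\|\phi F\|^2\ge(D-1)\int_\Sph\phi^2F^2 .
\]
This computation is valid for $F=\min\{F_\veps,k\}-\mathrm{const}$, since $\phi F$ and $\phi F^2$ are then Lipschitz functions of $(u,\phi)$. Letting $k\to\infty$, we find that $\phi\,(F_\veps-m_\veps(r_0))$ is bounded in $L^2_{loc}$ for fixed $r_0>R$. Because $u\not\equiv0$, the functions $F_\veps$, $\veps\le1$, are uniformly bounded on some set of positive measure. Therefore $m_\veps(r_0)$ is bounded.

It follows that $m_\veps$ decreases to $m=\int\phi^2\ln v\,d\omega$ as $\veps\downarrow0$, that the convergence is weak in $H^1_{loc}$, and that $v>0$ almost everywhere. Since $(m_\veps')^2\le\int\phi^2|\nabla F_\veps|^2d\omega$, the identity \eqref{eq:log} yields
\[
\int\big(\eta\,(m')^2-\eta'm'\big)\,dr\le\int\eta\mu\,dr .
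\]
Let $Z=e^m$ and replace $\eta$ by $\eta Z$. This gives $\int(\eta'Z'+\eta\mu Z)\ge0$. Finally, $Z\le\la\phi,u\ra\le\|u\|$ by Jensen's inequality.
\end{proof}

For a nondegenerate class we write $f=\alpha\phi+y$ with $y\perp\phi$. Then $J(f)=\alpha^2-\|y\|^2$ is a Lorentz form, and $\Gamma=\{\alpha\ge\|y\|\}$ is its forward cone. We recall the reversed Cauchy--Schwarz inequality
\begin{equation}\label{eq:rcs}
\la f^*,g\ra^2\ge J(f)J(g)\qquad\text{if }J(f)>0 .
\end{equation}

\begin{lemma}\label{lem:lorentz}
Let the class be nondegenerate and let \eqref{eq:gap} hold for $|x|>R$. Let $u\not\equiv0$ be a solution in $\{|x|>R\}$ with values in $\Gamma$. Then $Z=J(u)^{1/2}\le\|u\|$ is a positive supersolution of \eqref{eq:mu} on $(R,\infty)$.
\end{lemma}

\begin{proof}
Write $u=\alpha\phi+y$, and put $u_\veps=u+\veps\phi$ and $Z_\veps=J(u_\veps)^{1/2}$. Then $Z_\veps^2\ge2\veps\alpha+\veps^2$ and $Z_\veps'=\la u_\veps^*,u'\ra/Z_\veps$. We test with $\xi=\eta u_\veps^*/Z_\veps$, where $0\le\eta\in C_0^\infty(R,\infty)$. By \eqref{eq:rcs},
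\[
\la u',\xi'\ra=\eta'Z_\veps'+\frac\eta{Z_\veps}\big(J(u')-(Z_\veps')^2\big)\le\eta'Z_\veps' .
\]
By \eqref{eq:a2}, $a_r(u,u_\veps^*)\le\mu Z_\veps^2-\veps a_r(\phi,u_\veps^*)$. Hence
\[
\int(-\eta''+\mu\eta)Z_\veps\,dr\ge\int\eta\,\frac\veps{Z_\veps}\,a_r(\phi,u_\veps^*)\,dr .
\]
The factor $\veps/Z_\veps$ is at most one and tends to zero where $\alpha>0$. Where $\alpha=0$ we have $u_\veps^*=\veps\phi$. Since $a_r(\phi,u^*)$ and $\mu$ are locally integrable, the right side tends to zero by dominated convergence. So $Z\ge0$ is a supersolution.

Suppose that $Z(r_0)=0$. The function $Z(r)-\int_{r_0}^r(r-s)\mu Z\,ds$ is concave. As $Z\ge0$, its right derivative at $r_0$ is nonnegative and its left derivative is nonpositive. So both vanish, and the function is nonpositive. Gronwall's lemma now gives $Z\equiv0$, that is, $\alpha=\|y\|$ everywhere. Then $J(u')\le0$, and $a_r(u,u^*)<0$ wherever $u(r)\ne0$ by the strictness in \eqref{eq:a2}. But $\la u',u^*\ra=\frac12J(u)'=0$, so testing with $\eta u^*$ gives $\int\eta\,(J(u')+a_r(u,u^*))\,dr=0$. Thus $u\equiv0$, a contradiction.
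\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ground}]
Suppose that $0\ne\psi\in\ker H$. In each case we define a norm preserving, $L^2$-continuous map $\varphi\mapsto\tilde\varphi$ into the relevant cone, such that $\tilde\varphi\in\calQ$ and $q(\tilde\varphi)\le q(\varphi)$ for $\varphi\in C_0^\infty$. Since $q$ is closed, it follows that $\tilde\psi\in\calQ$ and $q(\tilde\psi)\le0$. As $H\ge0$, this gives $0\ne\tilde\psi\in\ker H$. Lemma \ref{lem:log} or Lemma \ref{lem:lorentz} then shows that $\Vu$ is binding, a contradiction.

In case a) let $\tilde\varphi=\sgn(h)|\varphi|$. A smooth $\varphi$ vanishes where $h$ does. So $\tilde\varphi$ is Lipschitz, lies in the class, and has the same energy as $\varphi$.

In case b) we apply on each sphere the map
\[
M(\alpha\phi+y)=\beta\phi+\frac\alpha\beta\,y,\qquad\beta=\max\{|\alpha|,\|y\|\},\qquad M(0)=0 .
\]
It takes values in $\Gamma$ and preserves norms. It equals $2\Pi-1$, where $\Pi$ is the nearest point projection onto the closed convex set $\Gamma$. So it is $1$-Lipschitz and does not increase the radial kinetic energy. If $|\alpha|\ge\|y\|$, then $Mf=\pm f$. Otherwise the mixed term in $a_r$ is unchanged, and \eqref{eq:a2} gives
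\[
a_r(Mf)-a_r(f)=\big(\alpha^2-\|y\|^2\big)\big(a_r(y/\|y\|)-\mu\big)\le0 .
\]
The same computation with $V=0$ gives $\|\nabla_\Sph Mf\|\le\|\nabla_\Sph f\|$. For $\varphi\in C_0^\infty$ the function $\tilde\varphi$ is thus bounded, compactly supported and in $H^1$, the origin being removable since $d\ge2$. So $\tilde\varphi\in\calQ$ and $q(\tilde\varphi)\le q(\varphi)$.
\end{proof}

If $P$ has higher rank, \eqref{eq:rcs} fails. A first order inequality for $J$ takes its place.

\begin{lemma}\label{lem:cone}
Under the hypotheses of Theorem \ref{thm:generic} a) there is $R_1$ with the following property. If $R\ge R_1$ and $u$ is a square integrable solution in $\{|x|>R\}$, then $J(u(r))\le0$ for all $r>R$.
\end{lemma}

\begin{proof}
For large $r$ we have $\mu\ge-1/(4r^2)$, so $r^{1/2}$ is a supersolution of \eqref{eq:mu}. Choose $R_1$ so that both lower bounds on $V$ hold for $|x|\ge R_1$ and \eqref{eq:mu} has a positive solution $z$ on $[R_1,\infty)$ with $\int z^{-2}=\infty$. Since $\Vu$ is not binding, $z\notin L^2$. Put $\nu=-z'/z$, and for $s>R$ let
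\[
q_s(\xi_1,\xi_2)=\int_s^\infty\big(\la\xi_1',\xi_2'\ra+a_r(\xi_1,\xi_2)\big)\,dr .
\]
For $\xi$ with bounded support, an integration by parts gives
\begin{equation}\label{eq:bdry}
\int_s^\infty\big(\|\xi'\|^2+\mu\|\xi\|^2\big)\,dr=\nu(s)\|\xi(s)\|^2+\int_s^\infty z^2\|(\xi/z)'\|^2\,dr .
\end{equation}

We draw two conclusions. First, let $\veps>0$. Since $\int z^{-2}=\infty$, there are functions $\theta$ of bounded support with $\theta(s)=1$ and $\int_s^\infty z^2(\theta')^2$ arbitrarily small. By \eqref{eq:a1} and \eqref{eq:bdry}, a suitable $\xi_s=\theta z\,Pu(s)/z(s)$ satisfies
\begin{equation}\label{eq:upper}
\xi_s(s)=Pu(s),\qquad q_s(\xi_s)\le\nu(s)\|Pu(s)\|^2+\veps .
\end{equation}
Second, for $\xi$ with bounded support,
\begin{equation}\label{eq:lower}
q_s(\xi)\ge\nu(s)\|\xi(s)\|^2\qquad\text{if }P\xi(s)=0 .
\end{equation}
To see this, replace $V$ by the maximum of its two radial lower bounds. This decreases $q_s$ and decouples $P\xi$ from $P^\perp\xi$. The contribution of $P\xi$ is at least $\int_s^\infty(\|P\xi'\|^2-\|P\xi\|^2/(4r^2))\,dr$, which is nonnegative by Hardy's inequality because $P\xi(s)=0$. The contribution of $P^\perp\xi$ is at least the left side of \eqref{eq:bdry} for $P^\perp\xi$. This proves \eqref{eq:lower}.

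Now test the equation with $\eta_L^2u^*$, multiplied by a function that rises linearly from $0$ to $1$ on a short interval starting at $s$. Shrinking the interval gives, for almost every $s$ and all integers $L>s$,
\[
-\tfrac12J(u)'(s)=-\la u'(s),u^*(s)\ra=q_s(u,\eta_L^2u^*).
\]
The functions $\eta_L^2u^*$ and $2\xi_s-\eta_L^2u$ agree at $r=s$. Their difference, extended by zero to $r<s$, is a test function, so we may exchange them on the right side. If $L$ is so large that $\eta_L=1$ on the support of $\xi_s$, the identity \eqref{eq:loc} for $q_s$ gives
\[
-\tfrac12J(u)'(s)=q_s(\xi_s)-q_s(\eta_Lu-\xi_s)+\int(\eta_L')^2\|u\|^2\,dr .
\]
The function $\eta_Lu-\xi_s$ has the value $P^\perp u(s)$ at $s$. We apply \eqref{eq:upper} and \eqref{eq:lower}, and let $L\to\infty$ and then $\veps\to0$. The result is $-\frac12J(u)'\le\nu J(u)$, which says that $J(u)/z^2$ is nondecreasing. If $J(u)$ were positive somewhere, we would get $\|u\|^2\ge J(u)\ge cz^2$ near infinity. This is impossible, as $z\notin L^2$.
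\end{proof}

We turn to genericity. Let $H$ be positive at infinity, and take $B=B_R$ and $\calE$ as in Lemma \ref{lem:energy}. Let $\calZ$ be the orthogonal complement in $\calE$ of the functions vanishing on $B$. Its elements are solutions in $\{|x|>R\}$. Each of them is the unique minimizer of the $\calE$-norm among the functions with the same restriction to $B$.

By restriction, $\calZ$ is a dense and compactly embedded subspace of $L^2_\chi(B)$, the class functions in $L^2(B)$. It lies in $H^1(B)$ and contains the restrictions of all smooth class functions. The form $q$ on $\calZ$ is closed in $L^2_\chi(B)$ and defines a self-adjoint operator $T$ with compact resolvent. For $W\in X_R$ let $\kappa_1(W)\le\kappa_2(W)\le\dots$ be the eigenvalues of $T+W$. The form of $H+W$ splits along $\calZ\oplus\calZ^\perp$ and is positive definite on $\calZ^\perp$. So the threshold states of $H+W$ are the nonzero elements of $\ker(T+W)$, and $H+W\ge0$ if and only if $\kappa_1(W)\ge0$.

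\begin{lemma}\label{lem:generic}
Let $\calZ_0$ be a proper closed subspace of $\calZ$, and let $j\ge1$. The set $\calG_j$ of all $W$ for which $\kappa_j(W)$ is simple, with eigenfunction $\psi_W\notin\calZ_0$, is open and dense in $X_R$.
\end{lemma}

\begin{proof}
Near a point where $\kappa_j$ is simple, the normalized eigenfunction $\psi_W$ can be chosen to depend smoothly on $W$ in the graph norm of $T$, hence in $\calZ$. So $\calG_j$ is open. Suppose that a nonempty open set $O$ misses $\calG_j$.

Choose $W\in O$ at which $\kappa_j$ has least multiplicity. Then no small perturbation splits this eigenvalue. By first order perturbation theory, every element of $X_R$ compresses to a multiple of the identity on the eigenspace. Two orthonormal eigenfunctions would therefore satisfy $\psi_1^2=\psi_2^2$ and $\psi_1\psi_2=0$ on $B$, these products being $G$-invariant. This is absurd. After shrinking $O$ we may thus assume that $\kappa_j(W)$ is simple and $\psi_W\in\calZ_0$ for all $W\in O$.

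Let $S_W=\{x\in B:\psi_W(x)\ne0\}$. For each $W_0\in O$ we have $|S_{W_0}\setminus S_W|\to0$ as $W\to W_0$. So $W\mapsto|S_W|$ is lower semicontinuous, and by Baire's theorem it has a point of continuity $W_0$. Write $S=S_{W_0}$ and $\psi=\psi_{W_0}$. Then $|S_W\setminus S|\to0$ as $W\to W_0$. Let $\calR$ be the reduced resolvent of $T+W_0$ at $\kappa_j(W_0)$. For every $W\in X_R$ the derivative
\[
\frac{d}{ds}\psi_{W_0+sW}\Big|_{s=0}=-\calR(W\psi)
\]
lies in $\calZ_0$. It vanishes on $B\setminus S$, because the difference quotients tend to zero in measure there. The functions $W\psi$ are dense in $\ind_SL^2_\chi(B)$. So $\calR$ maps this space into itself and into $\calZ_0$.

As $\calR$ is self-adjoint, it commutes with $\ind_S$. So does $T+W_0$, which has the same eigenspaces. Hence $\ind_S$ preserves the form domain. For smooth $\varphi$ in the class we obtain $\ind_S\varphi\in H^1(B)$, and then $\nabla(\ind_S\varphi)=\ind_S\nabla\varphi$. Let $h$ be a nonzero harmonic polynomial in the class. For $\varphi\in C_0^\infty(B)$ in the class,
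\[
\int\nabla(\ind_Sh)\cdot\nabla\varphi=\int\nabla h\cdot\nabla(\ind_S\varphi)=0 .
\]
So $\ind_Sh$ is harmonic in $B$, hence analytic. As $|S|>0$, it follows that $|B\setminus S|=0$. Therefore $\calZ_0$ contains $\psi$ and the whole range of $\calR$, and with them the domain of $T$. This domain is dense in $\calZ$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
In case a), $H$ is positive at infinity by \eqref{eq:gsr} with $z=r^{1/2}$. In case b) this is assumed. Fix a large $R$ and let $\calZ_0$ be the closure of $\calZ\cap L^2(\R^d)$ in $\calZ$. We claim that $\calZ_0\ne\calZ$.

In case a), Lemma \ref{lem:cone} and the continuity of the trace give $J(u(R))\le0$ on $\calZ_0$. But $\calZ$ contains an element that equals a nonzero polynomial of degree $\ell$ on $B$, and for this element $J(u(R))>0$.

In case b) we use three facts on weak solutions for potentials in the local Kato class \cite{AS,Sim}. They are continuous, they are bounded locally by a multiple of their local $L^2$ norm, and nonnegative ones obey Harnack's inequality. Let $\psi_0\in\calZ$ equal $1$ on $B$. Taking the modulus does not increase the $\calE$-norm, so $\psi_0\ge0$ by minimality. By Harnack's inequality, $\psi_0>0$ for $|x|>R$. If $\psi_0\in\calZ_0$, then some $\psi\in\calZ\cap L^2$ is strictly positive on the sphere $|x|=R+1$. Let $g=\psi_-\ind_{\{|x|>R+1\}}$. Testing with $\eta_L^2g$ and using \eqref{eq:loc} gives
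\[
\int w\,\eta_L^2g^2\le q(\eta_Lg)=\|g\nabla\eta_L\|^2\to0 .
\]
So $\psi\ge0$ for $|x|>R+1$. By Lemma \ref{lem:log}, $\Vu$ is binding, a contradiction. This proves the claim.

Let $\calC_j=\{W:\kappa_j(W)=0\}$, which agrees with the earlier notation for $j=1$. Then $\calC=\bigcup_j\calC_j$. The map $W\mapsto W-\kappa_j(W)\ind_B$ is continuous from $X_R$ onto $\calC_j$ and maps $\calG_j$ into itself. So $\calC_j$ is nonempty and $\calG_j\cap\calC_j$ is dense in it. Put $\calG=\bigcup_j(\calG_j\cap\calC_j)$. Near a point where $\kappa_j=0$ is simple, $\calC$ coincides with $\calC_j$, so $\calG$ is open in $\calC$. For $W\in\calG$ the threshold state is unique up to a factor and is not in $L^2$.
\end{proof}

\section{Proof of the existence results}\label{sec:exist}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $z$ be a positive square integrable solution of \eqref{eq:ode} near infinity. The Cauchy--Schwarz inequality gives $\int^\infty z^{-2}=\infty$. By \eqref{eq:gsr}, $H$ is positive at infinity, so a virtual level provides a threshold state by Lemma \ref{lem:energy}.

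Let $u$ be a threshold state and put $Y_\veps=(\|u\|^2+\veps^2)^{1/2}$. We test with $\xi=\eta u/Y_\veps$, where $0\le\eta\in C_0^\infty$ is supported far out. Since $|Y_\veps'|\le\|u'\|$,
\[
\la u',\xi'\ra=\eta'Y_\veps'+\frac\eta{Y_\veps}\big(\|u'\|^2-(Y_\veps')^2\big)\ge\eta'Y_\veps' .
\]
Also $a_r(u,\xi)\ge\eta\,(U+c_Dr^{-2})\|u\|^2/Y_\veps$ by \eqref{eq:a1}. Letting $\veps\to0$ shows that $\|u\|$ is a subsolution of \eqref{eq:ode}. So $g=\|u\|/z$ is a convex function of the variable $\tau$ in \eqref{eq:tau}, which ranges over a half-line.

We apply \eqref{eq:gsr} and \eqref{eq:ims} to a sequence in $\calQ_c$ converging to $u$ in $\calE$. By lower semicontinuity,
\[
\int^\infty\Big(\frac{dg}{d\tau}\Big)^2d\tau\le\int^\infty z^2\|(u/z)'\|^2\,dr<\infty .
\]
A convex function on a half-line with square integrable derivative is nonincreasing. Hence $\|u\|\le Cz$ near infinity, and $u\in L^2$.
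\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:test}]
We have $r^2\Vu=D(4-D)/4+\bar p$. For a unit vector $f=\alpha\phi+y$,
\[
|\la f,(p-\bar p)f\ra|=|\la f+\alpha\phi,(p-\bar p)y\ra|\le4\delta\|y\| .
\]
Since $(D-1)\|y\|^2-4\delta\|y\|\ge-4\delta^2$, we obtain $r^2\Vl\ge D(4-D)/4+\bar p-4\delta^2$. Both $\bar p$ and $\bar p-4\delta^2$ lie in $L^2(dr/r)$, and the test \eqref{eq:test} gives the same answer for both. If the integral converges, Lemma \ref{lem:ode} and Theorem \ref{thm:exist} apply. If it diverges, $\Vu$ is not binding, and $|p|\le1/2$ implies both lower bounds in Theorem \ref{thm:generic} a). The last assertion now follows from Theorems \ref{thm:ground} and \ref{thm:exist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
We use Lemma \ref{lem:energy} with a fixed ball, so that $\dim\calE_-=k$ and $\dim\calN=m$. The function $\lambda$ is nonnegative and nonincreasing. So the integral converges if and only if $\sum_j4^j\lambda(2^j)<\infty$.

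Suppose that $\calN\subset L^2$, with orthonormal basis $\psi_1,\dots,\psi_m$. Take a $k$-dimensional space $F\subset\calQ_c$ on which $q$ is negative definite. For $f\in F$, $\psi\in\calN$ and large $R$ we have $q(f,\eta_R\psi)=0$, so $q(f+\eta_R\psi)\le\|\psi\nabla\eta_R\|^2$ by \eqref{eq:loc}. Since $F\cap\calN=\{0\}$ and $\eta_R\psi\to\psi$ in $L^2$, we also have $\|f+\eta_R\psi\|\ge c(\|f\|+\|\psi\|)$ for large $R$. The min-max principle gives
\[
\lambda(2R)\le\frac C{R^2}\sum_{i=1}^m\int_{R<|x|<2R}\psi_i^2\,dx ,
\]
and the series converges.

Conversely, suppose that the series converges, and let $R=2^j$. The span of the first $k+m$ Dirichlet eigenfunctions on $B_R$ has an $m$-dimensional subspace orthogonal to $\calE_-$. Write its elements as $\varphi=\psi+\xi$ with $\psi\in\calN$ and $\xi\in\calE_+$. Then $q(\xi)=q(\varphi)\le\lambda(R)\|\varphi\|^2$. By Lemma \ref{lem:energy} and the form of $w$,
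\[
\|\xi\|^2_{L^2(B_{2R})}\le CR^2\lambda(R)\|\varphi\|^2 .
\]
For large $j$ this implies $\|\varphi\|\le2\|\psi\|_{L^2(B_R)}$. So $\varphi\mapsto\psi$ is injective, and therefore onto $\calN$. Outside $B_R$ we have $\psi=-\xi$. Hence every $\psi\in\calN$ satisfies
\[
\|\psi\|^2_{L^2(B_{2R})}\le\big(1+4CR^2\lambda(R)\big)\|\psi\|^2_{L^2(B_R)} .
\]
The product of these factors over $j$ converges, so $\psi\in L^2$.
\end{proof}

\appendix
\section{Two examples that mark the limits}\label{sec:app}

In the first example each fermion is confined to its own spherical shell. The ground state then depends only on the distances of the particles from the origin, and it has no component in $\Ran P$.

\begin{proof}[Proof of Theorem \ref{thm:counter} a)]
Let
\[
\Omega=\big\{(x_1,\dots,x_N):\ \big||x_j|-j\big|<1/3\text{ for all }j\big\}.
\]
This Lipschitz domain is connected because $n\ge2$. So the first two eigenvalues of its Dirichlet Laplacian satisfy $\lambda_1<\lambda_2$, and the ground state is invariant under $K=O(n)^N$. The $N!$ permuted copies of $\Omega$ have disjoint closures. Let $\calO$ be their union, and let $B'$ be a centered ball containing $\overline\calO$. For $M>0$ define $V_M$ to be $0$ on $\calO$, $M$ on $B'\setminus\calO$, and $U(|x|)$ outside $B'$. Let $q_M$ be the corresponding form on antisymmetric functions. Hardy's inequality holds in the class with the constant $(d-2)^2/4+\ell(\ell+d-2)=(D-2)^2/4$. Hence
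\begin{equation}\label{eq:qM}
q_M(\psi)\ge M\int_{B'\setminus\calO}\psi^2\ge0 .
\end{equation}

Let $\beta_M'$ be the infimum of $q_M(\psi)$ subject to $\int_\calO\psi^2=1$ over $K$-invariant $\psi$. Let $\beta_M''$ be the same infimum over $\psi$ with zero $K$-average. Antisymmetrizing the ground state of $\Omega$ shows that $\beta_M'\le\lambda_1$. We claim that $\liminf_{M\to\infty}\beta_M''\ge\lambda_2$.

Take competitors $\psi_M$ for $\beta_M''$ with $q_M(\psi_M)$ bounded along a sequence $M\to\infty$. Take a radial partition $\zeta_0^2+\zeta_1^2=1$ with $\zeta_0=1$ near $\overline\calO$ and $\zeta_0$ supported in $B'$. The IMS formula and \eqref{eq:qM} give
\[
q_M(\psi_M)\ge\|\nabla(\zeta_0\psi_M)\|^2-O(1/M).
\]
So a subsequence of $\zeta_0\psi_M$ converges, weakly in $H^1$ and strongly in $L^2$, to a normalized antisymmetric function vanishing outside $\calO$. Its restriction to $\Omega$ lies in $H_0^1(\Omega)$ and has zero $K$-average, so it is orthogonal to the ground state. This proves the claim.

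Fix $M$ with $\beta_M''>\beta_M'$ and put $V=V_M-\beta_M'\ind_\calO$. Averaging over $K$ preserves antisymmetry and commutes with $H$. So $H\ge0$ on all antisymmetric functions. The $K$-invariant antisymmetric functions form a smaller class, for the group generated by $K$ and the permutations. In this class $H$ has a virtual level, by the definition of $\beta_M'$. Its polynomials are the antisymmetric polynomials in $|x_1|^2,\dots,|x_N|^2$. So their least degree is $N(N-1)$, whereas $\ell\le N(N-1)/2$. The effective dimension $D'$ of the smaller class is thus at least $D+2$, and for large $|x|$
\[
|x|^2V(x)-\frac{D'(4-D')}4\ge\frac{(D'-2)^2-(D-2)^2}4-1\ge D-2>0 .
\]
By Lemma \ref{lem:ode} and Theorem \ref{thm:exist}, applied in the smaller class, zero is an eigenvalue.
\end{proof}

In the second example we build an attractive well that does not transmit the lowest harmonic. The mechanism is destructive interference, as in a Fano antiresonance \cite{Fano}. We then repeat the well periodically in $\ln|x|$.

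\begin{proof}[Proof of Theorem \ref{thm:counter} b)]
Here $d=6$, the class is nondegenerate, and $h$ is a multiple of $\det(x_2-x_1,x_3-x_1)$. Thus $\ell=2$, $D=10$ and $D(4-D)/4=-15$. Put $t=\ln|x|$ and $f=|x|^2\psi$. The form of $-\Delta-(15+b(t,\omega))|x|^{-2}$ becomes the form of $L-b$ on $L^2(\R;\hh)$, where
\[
L=-\partial_t^2+\Lambda^2,\qquad\Lambda=(-\Delta_\Sph-11)^{1/2}.
\]
We have $\Lambda\phi=\phi$ and $\Lambda\ge3$ on $\Ran P^\perp$. The operator $L^{-1}$ is convolution in $t$ with $\frac12\Lambda^{-1}e^{-|t|\Lambda}$. Let $\phi_\pm=e^{\pm t}\phi$.

\smallskip\noindent\emph{Step 1: local positivity.}
Let $\omega_0\in\Sph$ be a configuration of three distinct collinear points. Then $\phi$ changes sign near $\omega_0$, and no nontrivial permutation fixes $\omega_0$. Let $A$ be a small neighborhood of $(0,\omega_0)$ in $\R\times\Sph$. We identify functions on $A$ with their antisymmetric extensions. If $k_s$ is the heat kernel of $\R\times\Sph$, the kernel of $L^{-1}$ on $A\times A$ is
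\[
\sum_\sigma\sgn(\sigma)\int_0^1e^{11s}k_s(\xi,\sigma\xi')\,ds
\]
plus the bounded kernel of $e^{-L/2}L^{-1}e^{-L/2}$. The terms with $\sigma\ne1$ are bounded. The term with $\sigma=1$ tends to $+\infty$ as $\xi,\xi'\to(0,\omega_0)$. So for small $A$ the kernel is at least $1$ on $A\times A$.

\smallskip\noindent\emph{Step 2: one well.}
Choose points $(\delta,\omega_-)$ and $(-\delta,\omega_+)$ in $A$ with $\delta>0$ and $\pm\phi(\omega_\pm)>0$. Place masses $1/|\phi(\omega_-)|$ and $1/|\phi(\omega_+)|$ at them, and smooth these out. This gives $0\le\rho\in C_0^\infty(A)$ with
\begin{equation}\label{eq:signs}
\la\rho,\phi_+\ra<0<\la\rho,\phi_-\ra .
\end{equation}
By Step 1, $b_*=\rho/L^{-1}\rho$ defines a bounded, nonnegative, permutation invariant function, supported in the copies of $A$. The compact operator $K=b_*^{1/2}L^{-1}b_*^{1/2}$ has a strictly positive kernel on $A\cap\{\rho>0\}$. There it has the positive eigenfunction $e=b_*^{1/2}L^{-1}\rho$, with eigenvalue $1$. By the Perron--Frobenius theorem this eigenvalue is simple and $\|K\|=1$. For $0\le s<1$ consider the transmission coefficient
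\[
\vartheta(s)=1+\frac s2\big\la b_*^{1/2}\phi_+,(1-sK)^{-1}b_*^{1/2}\phi_-\big\ra .
\]
Since $\la b_*^{1/2}\phi_\pm,e\ra=\la\phi_\pm,\rho\ra$, it follows from \eqref{eq:signs} that $\vartheta(s)\to-\infty$ as $s\uparrow1$. As $\vartheta(0)=1$, we can fix $s\in(0,1)$ with $\vartheta(s)=0$. Put $b_0=sb_*$. Then $L-b_0\ge(1-s)L\ge1-s$, and we may assume that $b_0$ is supported in $|t|<1$.

\smallskip\noindent\emph{Step 3: repetition.}
For a large period $T$ let $b=\sum_{k\ge1}b_0(\cdot-kT)$ and
\[
V(x)=-\frac{15+b(\ln|x|,x/|x|)}{|x|^2}\,\ind_{\{|x|\ge1\}} .
\]
An IMS partition in $t$ on the scale $T$ gives $L-b\ge1-s-CT^{-2}\ge c>0$. Hence $H\ge c|x|^{-2}$.

Let $\psi$ be a threshold state of $H+W$. By Lemma \ref{lem:energy}, $\psi/|x|$ is square integrable near infinity, that is, $f\in L^2(dt)$ near $+\infty$. We multiply $f$ by a smooth cutoff in $t$ that vanishes up to a point beyond the unit ball and the support of $W$, and that equals one for large $t$. The result, again called $f$, satisfies
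\begin{equation}\label{eq:rep}
f=L^{-1}(bf+F)
\end{equation}
with a compactly supported $F\in L^2$. The functions $g_k=b_0^{1/2}f(\cdot+kT)$ form a bounded sequence in $L^2$. The amplitude of the lowest harmonic arriving at the $k$-th well from the left is
\[
\alpha_k=\frac12e^{-kT}\la\phi_+,F\ra+\frac12\sum_{1\le j<k}e^{-(k-j)T}\la b_0^{1/2}\phi_+,g_j\ra .
\]
For large $k$, the representation \eqref{eq:rep} gives $g_k=sKg_k+\alpha_kb_0^{1/2}\phi_-+e_k$. Here $e_k$ collects the higher harmonics from the left and everything from the right, so that
\[
\|e_k\|\le C\sum_{j<k}e^{-3(k-j)T}\|g_j\|+C\sum_{j>k}e^{-(j-k)T}\|g_j\|+C'e^{-3kT}.
\]
Constants $C$ depend only on the single well, while $C'$ may depend on $T$ and $\psi$. We solve for $g_k$ and use $\vartheta(s)=0$ to find
\[
\alpha_{k+1}=e^{-T}\Big(\alpha_k+\frac12\la b_0^{1/2}\phi_+,g_k\ra\Big)=\frac{e^{-T}}2\big\la b_0^{1/2}\phi_+,(1-sK)^{-1}e_k\big\ra .
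\]
Hence, for large $k$,
\begin{equation}\label{eq:rec}
\begin{split}
|\alpha_k|+\|g_k\|&\le C\big(\|e_k\|+e^{-T}\|e_{k-1}\|\big)\\
&\le C\sum_{j<k}e^{-2(k-j)T}\|g_j\|+Ce^{-T}\sup_{j\ge k}\|g_j\|+C'e^{-3kT}.
\end{split}
\end{equation}
The finite numbers $S_M=\sup_k\min\{e^{3kT/2},M\}\|g_k\|$ therefore satisfy $S_M\le Ce^{-T/2}S_M+C'$, with constants independent of $M$. We fix $T$, independently of $W$ and $\psi$, so large that $Ce^{-T/2}\le1/2$. Letting $M\to\infty$ gives $\|g_k\|=O(e^{-3kT/2})$, and \eqref{eq:rec} gives the same bound for $\alpha_k$. Splitting \eqref{eq:rep} as before for $kT-1\le t\le(k+1)T-1$ now yields $\|f(t)\|=O(e^{-3t/2})$. Thus $\int^\infty e^{2t}\|f(t)\|^2\,dt<\infty$, which means $\psi\in L^2(\R^6)$.
\end{proof}

\end{document}
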